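# A short proof of global existence for steady reacting supersonic flow past a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xiao and Zhang proved global existence for the two-dimensional steady exothermically reacting Euler equations in three settings: the Cauchy problem, a thin Lipschitz wedge, and a Lipschitz wedge with a strong attached front. We give one short proof for all three. Waves are measured by the angle through which they turn the flow, which makes the wall interaction exactly linear. The reaction is controlled by three inequalities that involve no wave analysis.

## 1. The theorem

A state is $U=(\theta,p,\rho,V,Z)$. The velocity is $\mathbf u=(u,v)=V(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$, and $Z$ is the fraction of unburnt gas. The gas is ideal, with exponent $\gamma>1$:
$$T=\frac p{R\rho},\quad c^2=\frac{\gamma p}\rho,\quad I=\frac{c^2}{\gamma-1},\quad \mathcal B=\frac{V^2}2+I,\quad T\,dS=dI-\frac{dp}\rho .$$
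The equations are
$$W(U)_x+H(U)_y=G(U),\tag{1}$$
where, with heat release $q>0$ and reaction rate $\phi$,
$$\begin{aligned}W&=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho u\mathcal B,\ \rho uZ),\\ H&=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho v\mathcal B,\ \rho vZ),\\ G&=\rho Z\phi(T)\,(0,0,0,q,-1).\end{aligned}$$
We work in $\mathcal O=\{p>0,\ \rho>0,\ u>c\}$. There $W$ is a diffeomorphism onto its image: it determines $\rho u,v,\mathcal B,Z$, and $u$ is the larger of two distinct roots of a quadratic.

Fix background states $\bar U_\pm\in\mathcal O$ with $\bar Z_\pm=0$. Assume that $\phi$ is locally Lipschitz and $\phi(\bar T_\pm)>0$. We prescribe $U=U_0$ on $x=0$ in three settings.

- **(C) Cauchy problem.** Here $\Omega=\{x>0\}$ and $\bar U_+=\bar U_-$.
- **(W) Thin wedge.** Here $\Omega=\{x>0,\ y<g(x)\}$, with $g$ Lipschitz and $g(0)=0$, and $\bar U_+=\bar U_-$.
- **(S) Strong front.** The domain is as in (W). The states $\bar U_-$ (below) and $\bar U_+$ (above) are joined by a shock $y=\bar sx$ of any strength, with $\bar p_+>\bar p_-$ and $\bar s<\tan\bar\theta_+<\tan\bar\theta_-$.

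An *entropy pair* is a pair $\eta,\psi\in C^2(\mathcal O)$ with $\nabla_W\psi=\nabla_W\eta\,\nabla_WH$. It is *convex* if $\nabla_W^2\eta\ge0$. A function $U\in BV_{\rm loc}(\bar\Omega)$ with values in a compact subset of $\mathcal O$ is an *entropy solution* if
$$\iint_\Omega\big(\eta f_x+\psi f_y+(\nabla_W\eta\cdot G)f\big)\,dx\,dy+\int\eta(U_0)f(0,y)\,dy\ge0\tag{2}$$
for every convex pair and for the physical pair $-\rho S\mathbf u$. Here $f\ge0$ is any Lipschitz function with compact support in $\bar\Omega$. It is required to vanish on the wall $y=g(x)$, unless $(\eta,\psi)$ is parallel to $\mathbf u$.

The pairs $\pm(W_i,H_i)$ give the weak form of (1) with its initial condition. The pairs $\pm\rho\mathbf u$ give the slip condition $v=g'u$ on the wall.

For functions of one variable and for finite sequences, write $\|\cdot\|=\sup|\cdot|+\mathrm{TV}(\cdot)$.

**Theorem.** *In each setting there are $\varepsilon_0,C,a>0$ with the following property. Suppose that $Z_0\ge0$ and*
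$$\varepsilon:=\|U_0-\bar U_-\|+\|g'-\tan\bar\theta_+\|\le\varepsilon_0,$$
*the second term being omitted in (C). Then there is a global entropy solution such that, for all $x>0$,*
$$\|U(x,\cdot)-\bar U(x,\cdot)\|\le C\varepsilon,\qquad 0\le Z(x,\cdot)\le e^{-ax}\sup Z_0 .\tag{3}$$
*In (C) and (W), $\bar U=\bar U_-$. In (S), $\bar U$ equals $\bar U_-$ below and $\bar U_+$ above a Lipschitz front $y=\chi(x)$, and $|\chi(x)-\bar sx|\le C\varepsilon x$.*

*The fractional-step Glimm approximations exist globally, with uniformly bounded variation in $y$, for every sampling sequence. For almost every sampling sequence, a subsequence of them converges in $L^1_{\rm loc}$ to such a solution.*

Taking $\bar U_-=U_0(-\infty)$ gives the main result of Chen, Xiao and Zhang [1], namely their Theorems 4.1, 5.2 and 8.1, with the entropy inequalities of their Theorem 6.1. In (S), their assumption that the wedge angle is below the sonic angle is what provides $\bar U_+$.

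We do not need their assumptions that $Z_0(-\infty)=0$ and that $\phi$ is monotone. Replacing $(q,Z)$ by $(1,qZ)$, we therefore also cover a completely unburnt stream $Z_0\equiv1$ with small heat release. The separate statements in [1] about wave patterns as $x\to\infty$ (Theorems 7.1 and 8.2) are not treated here.

## 2. Earlier work and what is new

The proof in [1] uses Glimm's scheme [2] with a different functional on mesh curves for each setting. It takes its expansions of the reaction step and the end of its convergence proof from Chen and Wagner [3]. Its estimates at the wall and at the strong shock follow Chen, Zhang and Zhu [4], who extended Zhang's work on potential flow [5].

Chen and Li [6] treated the nonreacting wedge by front tracking. Later papers treat reacting flows with a strong rarefaction [7] or a strong contact discontinuity [8], uniqueness for a Cauchy problem [9], and piecewise smooth piston flows [10]. I know of no proof of the theorem simpler than the one in [1], which I take as the benchmark.

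There are three simplifications.

1. **The reaction is separated from the waves.** In [1] the Riemann solver is differentiated along the reaction step, and growth in some families is offset against decay in another. Further reaction estimates are made at the wall and at the shock. We use only that the Glimm functional is Lipschitz in the $BV$ norm and that $\|Z\|$ obeys its own decay inequality.
2. **Strength is deflection.** Reflection at the wall becomes an identity, and a corner of the wall counts as one more wave. The deflection of the strong shock is determined by the other waves, so it needs no term in the functional. Its reflection coefficient comes from two scalar linear equations.
3. **One proposition covers all three settings.** We list the gas states and the future wall angles as a finite word. A step of the scheme inserts letters, deletes letters, and applies the reaction to each letter. No mesh curves or diamonds are needed.

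Several ideas are borrowed. The interaction potential and the sampling argument are Glimm's. The decay of the reactant is the driving idea of [3] and [1]. Weighting waves by means of a reflection coefficient smaller than one comes from [4, 5]. For weak waves, it is known that deleting a state does not increase the Glimm functional [11, 12]. The pressure–deflection plane is classical [13].

We quote only the characteristic and jump relations of gas dynamics, Lax's local wave curves, and Helly's theorem. All interaction estimates are proved below. Constants $C$ and $O(\cdot)$ depend only on the equations and the background, unless stated otherwise.

## 3. Waves

In this section $G=0$. The characteristic slopes are $\tan(\theta-\mu)$, $\tan\theta$ (triple) and $\tan(\theta+\mu)$, where $\sin\mu=c/V$. We number these families 1, 2, 3.

A 2-wave is a contact discontinuity. It preserves $(\theta,p)$ and adds an arbitrary vector $t_2\in\mathbb R^3$ to $(\rho,V,Z)$.

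Families 1 and 3 are simple and genuinely nonlinear. Lax's construction [14] gives $C^2$ maps $\Phi_i(t,A)$, defined for small $t$, for the state above an $i$-wave whose lower state is $A$. We take as parameter the *deflection* $t=\theta_{\rm above}-\theta_{\rm below}$. The wave is a compressive shock for $t<0$ and a centred rarefaction for $t>0$. It preserves $Z$, and successive rarefactions of one family join into one. At $t=0$,
$$\partial_tp=-\kappa\quad(i=1),\qquad \partial_tp=\kappa\quad(i=3),\qquad \kappa=\rho V^2\tan\mu>0 .$$

For the strong shock we need only the sign of the corresponding derivative.

**Lemma 1.** *The entropy $S$ increases as gas crosses a compressive shock. In (S), put $\bar t=\bar\theta_+-\bar\theta_-$. The shocks near the background shock are given by a smooth map $\Phi_1(t,A)$ of their deflection and lower state, defined near $(\bar t,\bar U_-)$. At that point $\partial_tp=-m$ with $m>0$.*

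*Proof.* Let the subscript $-$ mark the upstream state. Put $\tau=1/\rho$ and $[p]=p-p_->0$. Let $\mathbf n$ be the unit normal and $J=\rho\,\mathbf u\cdot\mathbf n>0$. The jump relations preserve $\mathcal B$ and $Z$, and read
$$2(I-I_-)=[p](\tau+\tau_-),\quad J^2=\frac{[p]}{\tau_--\tau},\quad \mathbf u_-\!\cdot\mathbf n=J\tau_-,\quad \mathbf u=\mathbf u_--\frac{[p]}J\mathbf n .$$
Near an oblique shock they determine $\tau,J,\mathbf n,\mathbf u$ in turn as smooth functions of $(p,U_-)$.

Fix $U_-$, let a prime denote $d/dp$, and put $\nu=1+[p]/(\gamma p)$. Since $I=\gamma p\tau/(\gamma-1)$, the first relation and its derivative give
$$\frac{\tau_-}\tau=1+\frac{2[p]}{(\gamma-1)p+(\gamma+1)p_-}>\nu,\qquad \Big(\nu+\frac{p_-}p\Big)I'=\tau_-+\frac{p_-}p\,\tau .$$
Hence $\tau<I'<\tau_-/\nu$. The left inequality says that $S'>0$, which proves the first claim.

Next,
$$VV_-\cos t=\mathbf u\cdot\mathbf u_-=V_-^2-\tau_-[p]=V^2+\tau[p],\qquad VV'=-I' .$$
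At $\bar U_+$ we have $V^2>c^2=\gamma p\tau$, so
$$V^2(\log\cos t)'=I'-\frac{\tau_-}{1+\tau[p]/V^2}<I'-\frac{\tau_-}\nu<0 .$$
As $\bar t<0$ and $\cos\bar t>0$, this gives $t'<0$. So $t$ can replace $p$ as the parameter. ∎

### Letters and fans

Fix a small $\delta>0$. A *letter* is a vector of one of three types, ordered as $-,+,\mathsf w$.

- Type $-$, used only in (S): a gas state within $\delta$ of $\bar U_-$.
- Type $+$: a gas state within $\delta$ of $\bar U_+$.
- Type $\mathsf w$: a wall angle $\omega$ within $\delta$ of $\bar\theta_+$. We store it as the vector $\bar U_+$ with $\theta$ replaced by $\omega$.

The *background* of a letter is $\bar U_-$ for type $-$ and $\bar U_+$ otherwise. Consider a pair $(A,B)$ of letters with nondecreasing types. Call it *strong* if $A$ has type $-$ and $B$ does not.

If both letters are gas states, we solve their Riemann problem
$$B=\Psi(t,A):=\Phi_3\big(t_3,\ \Phi_1(t_1,A)+(0,0,t_2)\big).$$
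Here $t=(t_1,t_2,t_3)$ is near $(\bar t,0,0)$ for a strong pair and near $0$ otherwise. At the background, the Jacobian of $(\theta,p)$ with respect to $(t_1,t_3)$ is $m+\kappa$ or $2\kappa$ respectively, and $t_2$ adjusts the remaining components freely. So there is a locally unique solution $t$, of class $C^2$ in $(A,B)$. The resulting self-similar solution is the *fan* of $(A,B)$.

If $B$ has type $\mathsf w$, put $t=(\theta(B)-\theta(A),0,0)$. When $A$ is a gas state, the fan is the single 1-wave that turns $A$ parallel to the wall. Two wall letters have no fan.

In every case
$$t_1+t_3=\theta(B)-\theta(A).\tag{4}$$
Define the *strength* $\sigma(A,B)$ to be $(0,t_2,t_3)$ for a strong pair and $t$ otherwise. Thus the strong shock is never counted. Write $|\sigma|=\sum_i|\sigma_i|$ and
$$d(\alpha,\beta)=\sum_{i>j}|\alpha_i||\beta_j|+\sum_{i=1,3}\big(|\alpha_i\beta_i|-\alpha_i^+\beta_i^+\big),$$
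where $s^+=\max(s,0)$. The function $d$ is subadditive in each argument, and $0\le d(\alpha,\beta)\le|\alpha||\beta|$.

For three letters $A,B,D$ with nondecreasing types we always write
$$\alpha=\sigma(A,B),\qquad\beta=\sigma(B,D),\qquad\zeta=\sigma(A,D),\qquad d=d(\alpha,\beta).$$

**Lemma 2.** *There are $r\in(0,1)$ and $C_0$ such that the following hold for small $\delta$.*

*(a) For three gas states of the same type, $\zeta=\alpha+\beta+O(d)$.*

*(b) For types $(-,+,+)$,*
$$|\zeta_2-\alpha_2-\beta_2|\le C_0|\beta_1|+Cd,\qquad|\zeta_3-\alpha_3-\beta_3|\le r|\beta_1|+Cd .$$

*Proof.* (a) For fixed $A$, the error $\mathcal G=\zeta-\alpha-\beta$ is a $C^2$ function of $(\alpha,\beta)$. If $d=0$, the two fans join into one, since two contacts add and so do two rarefactions of one family. Then $\mathcal G=0$.

Otherwise $d$ contains a nonzero term $|\alpha_i||\beta_j|$, and
$$\mathcal G=\mathcal G|_{\alpha_i=0}+\mathcal G|_{\beta_j=0}-\mathcal G|_{\alpha_i=0,\,\beta_j=0}+O(|\alpha_i||\beta_j|).$$
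Setting a wave to zero does not increase $d$. Induction on the number of nonzero waves, which is at most six, proves (a).

(b) Let $A'$ be the state just behind the strong shock in the fan of $(A,B)$. By (a),
$$\beta':=\sigma(A',D)=\alpha+\beta+O(d).$$
Regard $\zeta=\sigma(A,\Psi(\beta',A'))$ as a function of $\beta'$. If $\beta_1'=0$, the shock from $A$ to $A'$ followed by the waves $\beta'$ is already a fan, so $\zeta=\beta'$.

Differentiate the $\theta$ and $p$ components of $\Psi(t,A)=\Psi(\beta',A')$ with respect to $\beta'_1$ at the background. With $\kappa=\kappa(\bar U_+)$,
$$\dot t_1+\dot t_3=1,\qquad -m\dot t_1+\kappa\dot t_3=-\kappa,\qquad\text{so}\qquad \dot t_3=\frac{m-\kappa}{m+\kappa}\in(-1,1).$$
Fix $r\in(|\dot t_3|,1)$. For small $\delta$, the mean value theorem gives $|\zeta_3-\beta_3'|\le r|\beta_1'|$ and $|\zeta_2-\beta_2'|\le C_0|\beta_1'|$. Since $\alpha_1=0$, this proves (b). ∎

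## 4. Three operations on words

A *word* is a sequence $X=(X_0,\dots,X_n)$ of letters with nondecreasing types and $Z\ge0$. In (C) all letters have type $+$. In (W) a word begins with type $+$, in (S) it begins with type $-$, and in both it ends with type $\mathsf w$. A word in (S) need not contain type $+$.

Let $\bar X$ be the word of backgrounds, and put $\sigma^j=\sigma(X_{j-1},X_j)$. Define
$$\ell_j=\begin{cases}K_0|\sigma^j|&\text{if }X_{j-1}\text{ and }X_j\text{ both have type }-,\\ |\sigma^j_1|+K_2|\sigma^j_2|+K_3|\sigma^j_3|&\text{otherwise.}\end{cases}$$
Fix $K_3>1$ and $K_2>0$ with $K_3r+K_2C_0<1$. With $K_0$ and $K$ to be chosen, set
$$L=|X_0-\bar X_0|+|X_n-\bar X_n|+\sum_j\ell_j,\qquad Q=\sum_{j<k}d(\sigma^j,\sigma^k),\qquad F=L+KQ .$$

An *insertion* places between two adjacent letters a state of their fan. A *deletion* removes a letter other than $X_0$ and $X_n$.

**Lemma 3.** *Insertion leaves $F$ unchanged. For suitable $K_0,K,\delta_1>0$, deletion does not increase $F$ when $F\le\delta_1$.*

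*Proof.* Insertion cuts a fan between two waves or inside a rarefaction. The two parts have $d=0$, and their strengths add without cancellation. So $L$ and $Q$ are unchanged.

Now delete $B$ from three consecutive letters $A,B,D$. We claim that, for some $e\ge0$,
$$|\zeta-\alpha-\beta|\le C(d+e),\qquad \Delta L\le Cd-e/C.\tag{5}$$
The following list covers all triples of types.

1. For $(-,-,-)$ and $(+,+,+)$, use Lemma 2(a). For $(+,\mathsf w,\mathsf w)$ and $(\mathsf w,\mathsf w,\mathsf w)$ we have $\zeta=\alpha+\beta$. Take $e=0$.
2. For $(+,+,\mathsf w)$, (4) gives $\zeta=(\alpha_1+\alpha_3+\beta_1,0,0)$. Hence $\Delta L\le-K_2|\alpha_2|-(K_3-1)|\alpha_3|$. Take $e=|\alpha_2|+|\alpha_3|$.
3. For $(-,+,+)$, Lemma 2(b) gives $\Delta L\le Cd-(1-K_3r-K_2C_0)|\beta_1|$. Take $e=|\beta_1|$.
4. For $(-,-,+)$, we have $|\zeta-\beta|\le C|A-B|\le C|\alpha|$. Hence $\Delta L\le(C-K_0)|\alpha|$, with $C$ independent of $K_0$. Fix $K_0>C$ and take $e=|\alpha|$.
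5. For $(-,\ast,\mathsf w)$, with any middle type, $\zeta=0$. Take $e=|\alpha|+|\beta|$.

This proves (5). By the subadditivity of $d(\cdot,\cdot)$, we have $\Delta Q\le-d+CL|\zeta-\alpha-\beta|$. Therefore
$$\Delta F\le(C-K)d-e/C+CKL(d+e).$$
Take $K=C+1$ and then $\delta_1$ small. ∎

**Lemma 4.** *Every word satisfies $\|X-\bar X\|\le CF(X)$. If $X$ and $X'$ have the same sequence of types and $\|X-\bar X\|,\|X'-\bar X\|\le1$, then*
$$|F(X')-F(X)|\le C\|X'-X\| .$$

*Proof.* Adjacent letters of equal type differ by $O(|\sigma^j|)$. So all letters of the same type as $X_0$ or $X_n$ are within $CL$ of their backgrounds.

In (S), the first letter of type $+$, if there is one, is $\Psi(t,A)$ with $A=\bar U_-+O(L)$ and $t_2,t_3=O(L)$. By (4), all deflections in the word add up to $\theta(X_n)-\theta(X_0)=\bar t+O(L)$. Hence $t_1=\bar t+O(L)$. So the letters of type $+$ are also within $CL$ of their background, and the first claim follows.

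Put $Y=X'-X$. For letters of equal type, $\sigma$ is $C^2$ and vanishes on the diagonal. Thus $\sigma(A,B)=\Gamma(A,B)(B-A)$ with a Lipschitz matrix $\Gamma$, and the strength of such a pair changes by at most
$$C|Y_j-Y_{j-1}|+C|X_j-X_{j-1}|\max|Y| .$$
At most two adjacent pairs have unequal types, and their strengths change by at most $C\max|Y|$. The total change of the strengths is therefore at most $C\|Y\|$.

Comparison with $\bar X$, whose strengths vanish, shows that both words have bounded total strength. So $L$ and $Q$ each change by at most $C\|Y\|$. ∎

The third operation is *reaction*. For small $h>0$, it applies to every letter the map
$$\mathcal R(U)=W^{-1}\big(W(U)+hG(U)\big)=U+hZ\,b_h(U).$$
The function $b_h$ is bounded and Lipschitz uniformly in $h$, because $W^{-1}$ is smooth and $G$ is $Z$ times a Lipschitz function. Wall letters have $Z=0$, so they are fixed.

The map $\mathcal R$ multiplies $Z$ by $1-h\phi(T)/u$. For small $\delta$ and $h$, this factor lies in $[0,1-ah]$ with a fixed $a>0$. Below, $Z$ also denotes the sequence of $Z$-components of a word.

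**Proposition 5.** *There are $K_1,\delta_2,h_0>0$ with the following property. Put*
$$\mathcal E=F+K_1\|Z\|+K_1^2\max Z .$$
*If $\mathcal E(X)\le\delta_2$ and $h\le h_0$, then insertion, deletion and reaction each produce a word, and none increases $\mathcal E$.*

*Proof.* By Lemma 4, the letters of $X$ lie within $C\delta_2$ of their backgrounds. So do the states in their fans and their images under $\mathcal R$. For small $\delta_2$, all of these are letters.

In a fan, $Z$ jumps at most once, from its lower to its upper value. So insertion and deletion increase neither $\|Z\|$ nor $\max Z$. By Lemma 3, they do not increase $\mathcal E$.

Let $X'=\mathcal RX$, with $Z$-components $Z'$. The variation of $X$ is bounded by a constant. The product rule for variations therefore gives $\|X'-X\|=h\|Zb_h(X)\|\le Ch\|Z\|$. Lemma 4, and the same rule applied to $Z'=(1-h\phi/u)Z$, now give
$$\begin{aligned}F(X')&\le F(X)+C_1h\|Z\|,\\ \|Z'\|&\le(1-ah)\|Z\|+C_1h\max Z,\\ \max Z'&\le(1-ah)\max Z.\end{aligned}\tag{6}$$
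Take $K_1=C_1/a$ and add these inequalities with weights $1,K_1,K_1^2$. ∎

## 5. Proof of the theorem

### The scheme

Put $\xi=y-g(x)$, with $g=0$ in (C). The wall becomes $\xi=0$, and $\psi$ is replaced by $\psi-g'\eta$ in (2).

Let $h=2^{-n}$ and $l=\Lambda h$. Choose the constant $\Lambda$ so that all wave slopes of all fans differ from all values of $g'$ by less than $\Lambda/2$. The nodes $jl$ divide the $\xi$-domain into cells.

By sampling, approximate $U_0$ by a function $U_0^h$ that is constant on cells. Likewise approximate $\arctan g'$ by a function $\omega^h$ equal to a constant $\omega_k$ on $[kh,(k+1)h)$. We take both to have finitely many jumps and to converge in $L^1_{\rm loc}$. Sampling does not increase variation.

Let $\vartheta_1,\vartheta_2,\ldots\in(0,1)$. Let $P_k$ replace a function on each cell $(jl,(j+1)l)$ by its right limit at $(j+\vartheta_k)l$.

Start from $U^h(0,\cdot)=U_0^h$. In the strip $kh<x<(k+1)h$, place at each node $jl$ the fan of the two adjacent states, evaluated at the slope
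$$\tan\omega_k+\frac{\xi-jl}{x-kh}.$$
At the wall, use the fan of the last gas state and $\omega_k$. By the choice of $\Lambda$, the fans do not meet. Then set
$$U^h((k+1)h,\cdot)=\mathcal R\big(P_{k+1}U^h((k+1)h-,\cdot)\big).$$

### Bounds and compactness

Let $X^k$ list the cell values of $U^h(kh,\cdot)$ from bottom to top, followed by $\omega_k,\omega_{k+1},\dots$ if there is a wall. This sequence is constant near both ends. Repeating a letter does not affect $\mathcal E$, so we may treat it as a finite word. In (S), all gas letters of $X^0$ have type $-$.

Since $F(\bar X^0)=0$, Lemma 4 gives $\mathcal E(X^0)\le C\varepsilon$. To pass from $X^k$ to $X^{k+1}$:

1. Insert the sampled states.
2. Delete the old gas states and $\omega_k$, leaving the constant ends in place.
3. Apply the reaction.

By Proposition 5, for small $\varepsilon_0$ the scheme is defined for all $k$, and $\mathcal E(X^k)\le C\varepsilon$.

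Any finite ordered list of values of $U^h(x,\cdot)$ in the $k$th strip can be inserted into $X^k$. Lemma 4 and (6) therefore give
$$\|U^h(x,\cdot)-\bar U^h(x,\cdot)\|\le C\varepsilon,\qquad 0\le Z^h\le(1-ah)^k\sup Z_0,$$
where $\bar U^h$ is the background of the letter $U^h$. In (S), $\bar U^h$ has a single jump, along the strong shock. This shock starts at the origin and moves by at most $l$ in each step.

During one step, the value at a point changes by at most $Ch$ plus the oscillation of $U^h((k+1)h-,\cdot)$ on its cell. Hence, for every $N$,
$$\int_{|\xi|<N}|U^h(x,\xi)-U^h(x',\xi)|\,d\xi\le C_N(|x-x'|+h).\tag{7}$$
Apply Helly's theorem at rational $x$ and then use (7). A subsequence converges in $L^1_{\rm loc}(d\xi)$, locally uniformly in $x$. In (S), we may also assume that the shock curves converge locally uniformly to a Lipschitz curve $y=\chi(x)$. The limit $U$ lies in $BV_{\rm loc}(\bar\Omega)$ and satisfies (3).

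### The entropy inequality

Fix a pair $(\eta,\psi)$ and a test function $f$ as in (2). Constants may now depend on them.

Each fan satisfies $\eta_x+\psi_y\le0$. Equality holds in rarefactions and across contacts. At shocks, the inequality for the physical pair is Lemma 1. For convex pairs it is classical for weak shocks, and the appendix proves it for shocks of any strength.

The wall flux $(\psi-\eta\tan\omega_k)f$ vanishes, because either $f=0$ there or $(\eta,\psi)$ is parallel to $\mathbf u$. Integrating by parts in each strip and summing, we obtain
$$\begin{aligned}&\iint\big(\eta(U^h)f_x+(\psi(U^h)-\eta(U^h)\tan\omega^h)f_\xi\big)\,dx\,d\xi+\int\eta(U_0^h)f(0,\xi)\,d\xi\\&\qquad+\sum_{k\ge1}\int\big(\eta(U^h(kh,\xi))-\eta(U^h(kh-,\xi))\big)f(kh,\xi)\,d\xi\ \ge\ 0.\end{aligned}\tag{8}$$
Put $\eta_k=\eta(\mathcal RU^h(kh-,\cdot))$. By Taylor's formula, the $k$th summand equals
$$h\int(\nabla_W\eta\cdot G)(U^h(kh-,\xi))\,f(kh,\xi)\,d\xi+O(h^2)+E_k,$$
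where
$$E_k=\int(P_k\eta_k-\eta_k)f(kh,\xi)\,d\xi .$$
Only $O(1/h)$ summands are nonzero. By (7), the sum of the first terms converges to the source term in (2). So (8) yields (2) once $\sum_kE_k\to0$.

Take the $\vartheta_k$ independent and uniformly distributed. Since $\mathrm{TV}(\eta_k)\le C$, we have $|E_k|\le Ch$. The function $\eta_k$ depends only on $\vartheta_1,\dots,\vartheta_{k-1}$, and averaging over $\vartheta_k$ turns $P_k\eta_k$ into the cell averages of $\eta_k$. As $f$ is Lipschitz,
$$\big|\mathbb E(E_k\mid\vartheta_1,\dots,\vartheta_{k-1})\big|\le Ch^2 .$$
Thus $|\mathbb E(E_jE_k)|\le Ch^3$ for $j<k$, and $\mathbb E\big[(\sum_kE_k)^2\big]\le Ch$. This is summable over $h=2^{-n}$, so $\sum_kE_k\to0$ almost surely.

The last argument applies to every $C^1$ function $\eta$ on the compact set of gas letters. The sum $\sum_kE_k$ is bilinear in $(\eta,f)$. If $f$ is supported in $x\le N$, it is bounded by a fixed multiple of $N\|\eta\|_{C^1}\sup|f|$. By separability, one null set serves for all $\eta$ and $f$. Outside this set, $U$ is an entropy solution.

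### Position of the front

In (S), choose a constant $\Lambda'$ larger than $|\bar s|$ and the Lipschitz constant of $\chi$. Conservation of mass and the slip condition give
$$\int_{-\Lambda'x}^{g(x)}(\rho u)(x,y)\,dy=\int_0^x(\rho v+\Lambda'\rho u)(x',-\Lambda'x')\,dx' .$$
Subtract the same identity for the background flow past the straight wedge. By (3),
$$(\bar\rho_-\bar u_--\bar\rho_+\bar u_+)(\chi(x)-\bar sx)=O(\varepsilon x).$$
The first factor is nonzero, because $\bar\rho\bar u(\tan\bar\theta-\bar s)$ has the same positive value on both sides of the shock and $\bar\theta_+\ne\bar\theta_-$. Hence $|\chi(x)-\bar sx|\le C\varepsilon x$. This completes the proof. ∎

## Appendix. Convex entropies at shocks of any strength

This appendix is not needed for weak solutions or for the physical entropy condition. It shows that every compressive shock between states of $\mathcal O$ satisfies $\eta_x+\psi_y\le0$ for every convex pair.

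Use the coordinates $(\theta,p,S,\mathcal B,Z)$. Put $\mathbf t=(\cos\theta,\sin\theta)$, $\mathbf n=(-\sin\theta,\cos\theta)$, $M=V/c$ and $\Pi=\rho V^2=\gamma pM^2$. Then $\Pi_p=M^2-2$ and $(\log\rho V)_p=(M^2-1)/\Pi$. For smooth nonreacting flow the equations are
$$\partial_{\mathbf t}(S,\mathcal B,Z)=0,\qquad\Pi\,\partial_{\mathbf t}\theta=-\partial_{\mathbf n}p,\qquad\Pi\,\partial_{\mathbf n}\theta=(1-M^2)\,\partial_{\mathbf t}p .$$
Write $(\eta,\psi)=A\mathbf t+N\mathbf n$. Its divergence is
$$\partial_{\mathbf t}A+A\,\partial_{\mathbf n}\theta+\partial_{\mathbf n}N-N\,\partial_{\mathbf t}\theta .$$
For an entropy pair this vanishes whenever the first derivatives satisfy the equations. Comparing coefficients gives $N=N(\theta,p)$ and
$$A_\theta=N+\Pi N_p,\qquad\Pi A_p=(M^2-1)(A+N_\theta).\tag{9}$$
Equating mixed derivatives of $A$ gives
$$\gamma^2p^2M^4N_{pp}=(M^2-1)(N+N_{\theta\theta}).$$
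Since $M$ can vary with $(\theta,p)$ fixed, both sides vanish. Thus $N=(\mathbf e+p\,\mathbf e')\cdot\mathbf n$ for constant vectors $\mathbf e,\mathbf e'$.

Subtract the constant pair $\mathbf e$ and the momentum pair $\rho(\mathbf u\cdot\mathbf e')\mathbf u+p\,\mathbf e'$. This affects neither convexity nor entropy production, and makes $N=0$. Then (9) gives
$$(\eta,\psi)=\rho\,\mathbf u\;\Xi(S,\mathcal B,Z)$$
for some function $\Xi$.

Every value of $(S,\mathcal B,Z)$ with $\mathcal B>0$ occurs at a state of $\mathcal O$ with $v=0$. From such a state, vary only $W_3=W_1v$. Then $\mathcal B$ and $Z$ are fixed, $u\,du+dp/\rho=0$, and so $T\,dS=-v\,dv$. Convexity at $v=0$ gives
$$0\le\frac{d^2\eta}{dv^2}=-\frac{\rho u}{T}\,\Xi_S .$$
Hence $\Xi$ is nonincreasing in $S$. Across a compressive shock $\mathcal B$ and $Z$ are preserved, and $S$ increases by Lemma 1. So $\Xi$ does not increase in the direction of the mass flux, which is the required inequality. ∎
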